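\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{cor}{Corollary}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\WW{\mathbb W}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cR{\mathcal R}
\newcommand\cZ{\mathcal Z}
\newcommand\sN{\mathsf N}
\newcommand\bone{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[MLE in partially observed diffusions without ergodicity]{MLE in partially observed diffusion models without ergodicity: a sharp threshold and asymptotic efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a null recurrent scalar diffusion observed in white noise through a sensor of bounded range. By time $T$, the signal has spent a time of order $T^\alpha$ in this range, $0<\alpha<1$, so almost all of the data are noise. We show that inference in this model is all or nothing. Below a critical sensor strength, the law of the entire observation is equivalent to the Wiener measure, and consistent estimation is impossible. Above it, under identifiability conditions, the maximum likelihood estimator is strongly consistent, asymptotically mixed normal and efficient, with the same rate $T^{\alpha/2}$ as if the signal were observed. The critical strength is zero exactly when $\alpha\geq1/2$, which includes the Brownian signal.
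\end{abstract}

\maketitle

\section{Introduction and main results}

Let a hidden real-valued signal $X$ and an $\RR^m$-valued observation $Y$ satisfy
\begin{align}
dX_t&=b^\theta(X_t)\,dt+dB_t,\qquad X_0\sim\nu,\label{eq.X}\\
dY_t&=h^\theta(X_t)\,dt+dW_t,\qquad Y_0=0.\label{eq.Y}
\end{align}
Here $X_0$ and the standard Brownian motions $B$, $W$ are independent, and $\nu$ is a known law with compact support. The parameter $\theta$ belongs to a compact set $\Theta\subset\RR^d$ and has to be estimated from $Y_{[0,T]}$, with $T\to\infty$. We call $h^\theta$ the sensor.

Ekren and Nadtochiy \cite{EN} proved that the maximum likelihood estimator (MLE) in a partially observed diffusion model is consistent when all coefficients are periodic, so that the signal is ergodic on a torus; see also \cite{NY}. For hidden Markov chains, consistency is established in \cite{DMOH} and asymptotic normality in \cite{BRR,DMR}. In continuous time, asymptotic normality has been shown for finite-state and linear models, e.g., in \cite{Chi,GG}. This theory rests on a stationary probability law for the signal. Our aim is to find out what happens when there is none. The question arises as soon as one keeps a periodic signal and replaces the periodic sensor by one of bounded range.

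If a null recurrent process is observed directly, information accumulates in proportion to the time spent in compact sets, and the model is locally asymptotically mixed normal \cite{HJL,HK}. For a hidden process, the informative periods have density zero and their location is unknown. A time average of the data then has a signal of order $T^\alpha$ and a noise of order $\sqrt T$. There is no contrast function to work with, and it is not clear that anything can be estimated.

The closest earlier results concern a coin that is biased only at hidden renewal times. Harris and Keane \cite{HaKe} showed that every bias is distinguishable from zero if and only if the renewal probabilities are not square summable. Levin, Pemantle and Peres \cite{LPP} found a phase transition in the size of the bias, and reconstructed the bias in certain regimes. The same square summability decides the relevance of disorder in pinning models \cite{DGLT,GLT,BL}, whose partition function is the analogue of our likelihood. The role of $\alpha=1/2$ in Theorem \ref{thm:threshold} is the diffusion form of this known criterion. The main contribution of this paper is Theorems \ref{thm:cons} and \ref{thm:lamn}. They show that the threshold for mere detection is also the threshold for efficient estimation of a general parameter at the full-observation rate. We know of no earlier result of this kind for a hidden null recurrent signal.

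\medskip

We now state the assumptions, which are in force throughout. Put $K:=[-1,1]$.

\begin{ass}\label{ass:local}
The functions $b^\theta(x)$, $h^\theta(x)$ are bounded and are defined for $\theta$ in a neighborhood of $\Theta$. They and all their $\theta$-derivatives are continuous in $(\theta,x)$, and $h^\theta\not\equiv0$. For $|x|\geq1$, we have $h^\theta(x)=0$, and $b^\theta(x)$ does not depend on $\theta$.
\end{ass}

The signal is reversible with respect to $\mu^\theta(dx):=\psi^\theta(x)\,dx$, where $\psi^\theta(x)$ is the multiple of $\exp(2\int_0^xb^\theta)$ for which $\mu^\theta(K)=1$.

\begin{ass}\label{ass:tail}
For some $\alpha\in(0,1)$, the ratio $\psi^\theta(x)/(1+|x|)^{1-2\alpha}$ is bounded away from zero and infinity, and both $|x|^{2\alpha-2}\int_0^x\psi^\theta$ and $|x|^{-2\alpha}\int_0^x1/\psi^\theta$ have limits as $x\to+\infty$ and as $x\to-\infty$.
\end{ass}

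This condition concerns only the known drift outside $K$. It holds with $\alpha=1/2$ if that drift is zero, or periodic with zero mean. The drift $(1/2-\alpha)/x$ gives an arbitrary $\alpha$. Let $\WW$ denote the Wiener measure on $C(\RR_+\to\RR^m)$.

\begin{theorem}\label{thm:threshold}
Fix $\theta$ and replace $h^\theta$ by $\beta h^\theta$ in \eqref{eq.Y}. There is $\beta_c(\theta)\in[0,\infty)$ such that the law of $(Y_t)_{t\geq0}$ is equivalent to $\WW$ for $0\leq\beta<\beta_c(\theta)$ and singular to $\WW$ for $\beta>\beta_c(\theta)$. Moreover, $\beta_c(\theta)=0$ if and only if $\alpha\geq1/2$.
\end{theorem}

We call $\theta$ \emph{subcritical} if $\beta_c(\theta)>1$ and \emph{supercritical} if $\beta_c(\theta)<1$. Two distinct subcritical values give equivalent laws, so no estimator is consistent at both. If $\alpha\geq1/2$, every $\theta$ is supercritical.

To discuss identifiability, we need a substitute for the stationary law of the observation. A \emph{test functional} with window $l$ is a bounded measurable function $f$ of $Y_{[0,l]}$ with $\EE^\WW f=0$. Writing $\PP^\theta_x$ for the law of $(X,Y)$ when $X_0=x$, we set
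\[
Q^\theta(f):=\int_\RR\EE^\theta_x f\;\mu^\theta(dx),\qquad
\overline\Theta(\theta):=\{\theta'\in\Theta:\ Q^{\theta'}\text{ is a multiple of }Q^\theta\}.
\]
The integral converges, is smooth in $\theta$, and $Q^\theta\neq0$; see Section \ref{se:prelim}. Proportionality takes the place of equality because an infinite invariant measure has no canonical normalization.

Let $L^\theta_T$ be the density of the law of $Y_{[0,T]}$ with respect to $\WW$, in a version that is continuous in $(T,\theta)$ and smooth in $\theta$.

\begin{definition}
An MLE is an $\cF^Y_T$-measurable maximizer $\hat\theta_T$ of $\theta\mapsto L^\theta_T$ over $\Theta$.
\end{definition}

\begin{theorem}\label{thm:cons}
If the true parameter $\theta\in\Theta$ is supercritical, then every MLE satisfies $\operatorname{dist}(\hat\theta_T,\overline\Theta(\theta))\to0$ almost surely as $T\to\infty$.
\end{theorem}

Let $\xi$ be a Mittag-Leffler variable with mean one, i.e., $\EE\xi^k=k!\,\Gamma(1+\alpha)^k/\Gamma(1+k\alpha)$. Let $\sN$ be an independent standard normal vector in $\RR^d$, and put $\Delta_T:=T^{-\alpha/2}\nabla_\theta\log L^\theta_T$.

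\begin{theorem}\label{thm:lamn}
Let the true parameter $\theta$ be a supercritical interior point of $\Theta$.
\begin{enumerate}
\item[(i)] The limit $I:=\lim_{T\to\infty}\EE\,\Delta_T\Delta_T^\top$ exists. There are $\cF^Y_T$-measurable variables $\xi_T$ such that $(\Delta_T,\xi_T)\Rightarrow((\xi I)^{1/2}\sN,\xi)$ and, uniformly over bounded $u$,
\[
\log\big(L_T^{\theta+uT^{-\alpha/2}}/L^\theta_T\big)=u^\top\Delta_T-\tfrac12\,\xi_T\,u^\top Iu+o_P(1).
\]
\item[(ii)] If the directional derivative $\partial_vQ^\theta$ is not a multiple of $Q^\theta$, then $v^\top Iv>0$.
\item[(iii)] If $\overline\Theta(\theta)=\{\theta\}$ and $I$ is invertible, then every MLE satisfies
\[
T^{\alpha/2}(\hat\theta_T-\theta)=(\xi_TI)^{-1}\Delta_T+o_P(1)\ \Rightarrow\ (\xi I)^{-1/2}\sN,
\]
and $2\log(L_T^{\hat\theta_T}/L_T^\theta)\Rightarrow\chi^2_d$.
\end{enumerate}
\end{theorem}

Part (i) is local asymptotic mixed normality. The expansion in (iii) means that the MLE is efficient in the sense of the convolution theorem for such models \cite{Jeg}.

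\begin{remark}\label{rem:ident}
The functional $Q^\theta$ encodes the correlation functions of $h^\theta(X)$ under $\mu^\theta$; see Section \ref{se:prelim}. For $m=1$, both conditions in (iii) therefore hold if the map
$\theta\mapsto\big(\mu^\theta[(h^\theta)^k]/\mu^\theta[(h^\theta)^2]\big)_{k\geq1}$
and its differential are injective.
\end{remark}

\begin{cor}
Let $X$ be a Brownian motion and $dY_t=\theta h(X_t)\,dt+dW_t$, with a continuous real function $h\not\equiv0$ supported in $K$. If $\theta$ is an interior point of a compact interval $\Theta\subset(0,\infty)$, then $I>0$ and $T^{1/4}(\hat\theta_T-\theta)\Rightarrow(\xi I)^{-1/2}\sN$, where $\xi$ is half-normal.
\end{cor}

\begin{remark}
We make no claim about the borderline case $\beta_c(\theta)=1$, which can occur only for $\alpha<1/2$. The proofs use the fact that the signal is one-dimensional.
\end{remark}

The proof also shows that the hidden occupation time $O_T:=\int_0^T\bone_K(X_t)\,dt$ can be recovered from the data.

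\begin{proposition}\label{prop:occ}
If $\theta$ is supercritical, then $T^{-\alpha}(O_T-\EE[O_T\,|\,\cF^Y_T])\to0$ in $L^2$, uniformly over all initial laws.
\end{proposition}

The paper proceeds as follows. Section \ref{se:prelim} collects estimates for the signal and the likelihood. Subsection \ref{subse:amp} turns one good test into tests with exponentially small errors, by a version of the coarse graining used in \cite{GLT}. Subsection \ref{subse:thr} shows that above the threshold the filter localizes, and builds a good test from this fact. Here we follow the strategy of Junk and Lacoin \cite{JL} for directed polymers, and the localization argument is modelled on Carmona and Hu \cite{CH}. Subsection \ref{subse:weights} uses the tests to discard the uninformative data, which reduces the noise in time averages from $\sqrt T$ to $T^{\alpha/2}$. Consistency follows in Subsection \ref{subse:cons}, with tests in place of a contrast function, as in \cite{DMOH}. Section \ref{se:lamn} proves Theorem \ref{thm:lamn} by comparison with more informative experiments, in the spirit of \cite{LY}. The key step is that revealing the signal at finitely many times has a negligible effect on the score. We prove this by switching two samples from the posterior law at their crossings, a device that goes back to \cite{KM}.

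\section{Preliminary results}\label{se:prelim}

We write $n:=T^\alpha$, $\zeta_T:=O_T/n$, $\varrho(x):=e^{-|x|}$ and $Y^{(s)}:=Y_{s+\cdot}-Y_s$, and we often omit $\theta$. The generator of $X$ is $\cL$, its semigroup is $P_t$, and $p_t(x,y)$ is its transition density with respect to $\mu$. The restriction of $\mu$ to $K$ is a probability measure, denoted by $\mu_K$. The norm in $L^k(\PP)$ is $\|\cdot\|_k$. Positive constants $c,C$ may change from line to line, and $\delta_R$ denotes quantities that vanish as $R\to\infty$. In this section, they are uniform over $\theta$ in a compact neighborhood of $\Theta$.

Since the drift is bounded, for all $l,k\geq1$ we have
\begin{equation}\label{eq.visit}
\EE_x\big[1+X_l^2;\ X\text{ visits }K\text{ in }[0,l]\big]\leq C_{l,k}\,\varrho(x)^k.
\end{equation}
Let $f$ be a test functional with window $l$. Girsanov's formula, \eqref{eq.visit} and the Cauchy--Schwarz inequality bound $\EE^\theta_xf$ and each of its $\theta$-derivatives by $C_l\,\varrho(x)\|f\|_{L^2(\WW)}$. Thus $Q^\theta$ and its derivatives are well defined, and they extend to centered $f\in L^2(\WW)$ with a finite window. Evaluating them on iterated integrals of $Y$ gives the correlation functions $\mu[h_{i_1}P_{t_1}h_{i_2}\cdots P_{t_{k-1}}h_{i_k}]$ and their derivatives. Letting $t_i\to0$, we obtain $Q^\theta\neq0$ and the claim in Remark \ref{rem:ident}.

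The next lemma lists standard properties of the signal. It is proved in Subsection \ref{subse:signal}.

\begin{lemma}\label{le:signal}
There is $\eta\in(0,\alpha)$ such that the following hold for $t\geq1$ and $R\geq1$.
\begin{enumerate}
\item[(a)] $p_t(x,y)\leq Ct^{\alpha-1}(1+|y|/\sqrt t)\,e^{-c(x-y)^2/t}$. If $|x|,|y|\leq R\sqrt t$, then $p_t(x,y)\geq c_Rt^{\alpha-1}$.
\item[(b)] If $|y|\leq\sqrt t$ and $t/2\leq s\leq2t$, then $|p_t(x,y)-p_s(x,0)|\leq Ct^{\alpha-1}\big((y^2+|t-s|)/t\big)^\eta$.
\item[(c)] $\PP_x(X\text{ has no zero in }[0,t])\leq C(1+|x|)^{2\alpha}t^{-\alpha}$. If $|x|\geq R\sqrt t$, then $\PP_x(X\text{ visits }K\text{ in }[0,t])\leq\delta_R$.
\item[(d)] If $|g|\leq\varrho$ and $\mu[g]=0$, then $|P_tg|\leq Ct^{\alpha-1-\eta}$ and $|\int_0^tP_sg\,ds|\leq C$.
\item[(e)] Let $\theta_T\to\theta$, and let the initial laws $\nu_T$ be such that $X_0/\sqrt T$ converges in law. Under $\PP^{\theta_T}_{\nu_T}$, the process $(X_{sT}/\sqrt T,\,O_{sT}/n)_{s\geq0}$ converges in law to $(\bar X,\bar O)$. The limit depends only on $\theta$ and on the limiting initial law. Here $\bar X$ is a self-similar diffusion with excursions of both signs, and $\bar O$ is its local time at zero. If $\bar X_0=0$, then $\bar O_1$ is distributed as a positive multiple of $\xi$.
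\item[(f)] Given the clipped path $(X\wedge1)\vee(-1)$, the excursions of $X$ outside $K$ are independent. One of duration $t$ has absolute value greater than $R\sqrt t$ at its midpoint with conditional probability at least $c_R$.
\end{enumerate}
\end{lemma}

By (a), $P_t\varrho\leq C(1+t)^{\alpha-1}$. The Markov property then gives, for $T\geq1$,
\begin{equation}\label{eq.mom}
\sup_x\EE_x\Big(\int_0^T\varrho(X_t)\,dt\Big)^k\leq C_kn^k,
\end{equation}
while $\EE_\nu O_T\geq cn$ for large $T$. By (a), \eqref{eq.mom} and the Paley--Zygmund inequality, there are $\kappa,p_0>0$ such that
\begin{equation}\label{eq.PZ}
\PP_0(O_{s+A}-O_s\geq4\kappa A^\alpha)\geq4p_0,\qquad A\geq1,\ s\in[A,3A].
\end{equation}
Let $\nu_{A,R}$ be the law on $\{|y|\leq R\sqrt A\}$ with density proportional to $(1+|y|)^{1-2\alpha}$. For $E\in\cF^Y_A$, $s\in[A,3A]$ and $x\in\RR$, parts (a) and (c) yield
\begin{align}
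c_R\PP_{\nu_{A,R}}(E)\leq\PP_0(Y^{(s)}\in E)&\leq C_R\PP_{\nu_{A,R}}(E)+\delta_R,\label{eq.comp1}\\
\PP_x(Y^{(A)}\in E)&\leq C_R\PP_{\nu_{A,R}}(E)+\WW(E)+\delta_R.\label{eq.comp2}
\end{align}

For a bounded function $G$ of $(X,W)_{[0,A]}$, we write $G_t$ for the same function of $(X_{t+\cdot},W_{t+\cdot}-W_t)$, and we put $Q(G):=\int\EE_xG\,\mu(dx)$ when this integral converges.

\begin{lemma}\label{le:var}
Let $A,T\geq1$. If $\EE_x|G|\leq a\varrho(x)$ and $\EE_x\big[|G|\int_0^A|G_s|\,ds\big]\leq a'\varrho(x)$ for all $x$, then
\[
\sup_x\EE_x\Big(\int_0^TG_t\,dt-Q(G)\,O_T\Big)^2\leq C(a'+a^2A^\alpha)\,n.
\]
\end{lemma}
\begin{proof}
Put $\tilde G:=G-Q(G)\bone_K(X_0)$ and $g(x):=\EE_x\tilde G$. Then $|Q(G)|\leq Ca$, $|g|\leq Ca\varrho$ and $\mu[g]=0$. We expand the square as a double integral of $\EE\tilde G_t\tilde G_s$.

By the Markov property at time $t+A$ and Lemma \ref{le:signal}(d), the region $s>t+A$ contributes at most $Ca\int_0^T\EE|\tilde G_t|\,dt\leq Ca^2n$. Next, divide $[0,T]$ into intervals $I_j$ of length $A$, the last one possibly shorter. The region $|s-t|\leq A$ contributes at most
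\[
6\sum_j\EE\Big(\int_{I_j}|G_t|\,dt\Big)^2+Ca^2\sum_j\EE\Big(\int_{I_j}\bone_K(X_t)\,dt\Big)^2\leq Ca'n+Ca^2A^\alpha n.\qedhere
\]
\end{proof}

Denote $\theta$-gradients by dots. The score of the fully observed model is
\[
S_t:=\int_0^t\dot b(X_s)\,dB_s+\int_0^t\dot h(X_s)^\top dW_s.
\]
It satisfies $d\tr\langle S\rangle_t\leq C\,dO_t$, so $\|S_T\|_k\leq C_k\sqrt n$. Also, $\nabla_\theta\log L_T^\theta=\EE[S_T\,|\,\cF^Y_T]$.

\begin{lemma}\label{le:sob}
Let $U$ be a ball of radius $r$, or a shell with radii $r$ and $2r$, where $r\sqrt n\geq1$. For $\Psi\in\cF^Y_T$,
\[
\EE^\WW\Big[\sup_{\theta'\in U}L_T^{\theta'};\Psi\Big]\leq C(r\sqrt n)^{d+1}\sup_{\theta'\in U}\PP^{\theta'}_\nu(\Psi)^{1/2}.
\]
Moreover, $Z_T(u):=L_T^{\theta+u/\sqrt n}/L_T^\theta$ satisfies $\EE^\theta_\nu\sup_{|u|\leq R}|\nabla Z_T(u)|\leq C_R$ for large $T$.
\end{lemma}
\begin{proof}
Let $\cZ^{\theta'}$ be the Girsanov density of $(X,Y)_{[0,T]}$ with respect to the product of a fixed signal law and $\WW$. Then $L^{\theta'}_T$ is the integral of $\cZ^{\theta'}$ over $X$. Under $\PP^{\theta'}_\nu$, the first derivative of $\log\cZ^{\theta'}$ is $S_T$. Each higher derivative is a similar martingale plus a term bounded by $CO_T$. By \eqref{eq.mom}, $\|\partial^j\cZ/\cZ\|_2\leq Cn^{|j|/2}$ for each multi-index $j$. Hence
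\[
\EE^\WW\big[|\partial^jL_T^{\theta'}|;\Psi\big]\leq Cn^{|j|/2}\,\PP_\nu^{\theta'}(\Psi)^{1/2}.
\]
Both claims follow after rescaling from the Sobolev embedding $W^{d+1,1}\subset L^\infty$.
\end{proof}

The last preliminary result is a zero-one law, proved in Subsection \ref{subse:01}.

\begin{lemma}\label{le:01}
The law of $(Y_t)_{t\geq0}$ is either equivalent or singular to $\WW$. Which case occurs does not depend on the initial law.
\end{lemma}

\section{Proof of consistency}

\subsection{Amplification of tests}\label{subse:amp}

Let $A\geq1$. We say that $E\in\cF^Y_A$ is \emph{$p$-likely} under $\theta$ if $\PP^\theta_0(Y^{(s)}\in E)\geq p$ for all $s\in[A,3A]$. Let $N_t$ be the number of integers $0\leq i<t$ such that $X$ visits $K$ during $[i,i+1]$.

\begin{lemma}\label{le:amp}
For each $p>0$, there are $\varepsilon_0,c,C>0$ with the following property. Given $T\geq A\geq1$, $E\in\cF^Y_A$ and an integer $M\geq1$, there is $\Psi=\Psi(E,A,M,T)\in\cF^Y_T$ such that:
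\begin{enumerate}
\item[(i)] If $E$ is $p$-likely under $\theta$, then a stopping time $\sigma$ satisfies $\EE^\theta_xN_\sigma^2\leq C(AM)^2$ and
\[
\PP^\theta_x(\Psi^c,\sigma\leq T)\leq C(1+x^2)e^{-cM},\qquad\PP^\theta_x(\sigma>T)\leq C(1+x^2)M(A/T)^\alpha.
\]
\item[(ii)] If $\sup_x\PP^{\theta'}_x(Y^{(A)}\in E)\leq\varepsilon_0$, then $\sup_x\PP^{\theta'}_x(\Psi)\leq e^{-M}$. If $\WW(E)\leq\varepsilon_0$, then $\WW(\Psi)\leq e^{-M}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Block $i\geq0$ is the interval $[2iA,(2i+2)A]$, and it is \emph{marked} if $Y^{((2i+1)A)}\in E$. A sequence $-1=i_0<i_1<\dots<i_M$ is \emph{admissible} if $\sum_j\log(i_j-i_{j-1})\leq C_0M$, with $C_0$ chosen below. There are at most $e^{2C_0M}(\sum_{g\geq1}g^{-2})^M\leq(2e^{2C_0})^M$ such sequences. Let $\Psi$ be the event that, for some admissible sequence, the blocks $i_1,\dots,i_M$ lie in $[0,T]$ and at least $pM/2$ of them are marked.

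In case (ii), each block is marked with conditional probability at most $\varepsilon_0$, given the past at its left endpoint. The probability of $\Psi$ is thus at most $(4e^{2C_0}\varepsilon_0^{p/2})^M$. This is at most $e^{-M}$ if $\varepsilon_0$ is small.

For (i), let $\sigma_0$ be the first zero of $X$. Recursively, put $i_j:=\lceil\sigma_{j-1}/2A\rceil$, and let $\sigma_j$ be the first zero after block $i_j$ ends. Set $\sigma:=\sigma_M$. Given the past at $\sigma_{j-1}$, block $i_j$ is marked with probability at least $p$. So at least $pM/2$ of these blocks are marked, except with probability $e^{-pM/8}$.

Since $\EE_0(1+|X_s|)^{2\alpha}\leq CA^\alpha$ for $s\leq4A$, Lemma \ref{le:signal}(c) gives
\[
\PP(\sigma_j-\sigma_{j-1}>tA\,|\,\cF_{\sigma_{j-1}})\leq Ct^{-\alpha},\qquad\PP_x(\sigma_0>tA)\leq C(1+x^2)t^{-\alpha}.
\]
It follows that $\EE_x\prod_j(i_j-i_{j-1})^{\alpha/2}\leq(1+x^2)C^M$. For large $C_0$, the sequence $(i_j)$ is therefore admissible except with probability $(1+x^2)e^{-M}$. This proves the bound on $\PP_x(\Psi^c,\sigma\leq T)$. The bound on $\PP_x(\sigma>T)$ follows from
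\[
T\,\PP_x(\sigma>T)\leq\EE_x[\sigma_0\wedge T]+\sum_j\EE_x[(\sigma_j-\sigma_{j-1})\wedge T].
\]
Finally, the period from $\sigma_{j-1}$ to the end of block $i_j$ contributes at most $4A+2$ to $N_\sigma$. The contribution of each wait for a zero has a geometric tail, because from $K$ the signal hits zero within unit time with probability at least $c$. Minkowski's inequality gives the bound on $\EE_xN_\sigma^2$.
\end{proof}

\begin{definition}
A parameter $\theta$ is \emph{detectable} if there are $p>0$, $A_j\to\infty$ and events $E_j\in\cF^Y_{A_j}$ that are $p$-likely under $\theta$ and satisfy $\WW(E_j)\to0$.
\end{definition}

From now on, $M_k:=\lceil2^{k\alpha/4}\rceil$.

\begin{cor}\label{cor:tests}
Let $\theta_1,\theta_2$ be detectable (possibly equal). There are a neighborhood $U$ of $\{\theta_1,\theta_2\}$ and events $\Psi_k\in\cF^Y_{2^k}$ such that $\WW(\Psi_k)\leq Ce^{-M_k}$ and, for $\theta\in U$,
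\[
\PP^\theta_x(\Psi_k^c)\leq C(1+x^2)2^{-3k\alpha/4},\qquad\EE^\theta_x[N_{2^k};\Psi_k^c]\leq C(1+x^2)2^{-k\alpha/8}.
\]
In particular, the observation law at a detectable parameter is singular to $\WW$.
\end{cor}
\begin{proof}
For each $\theta_i$, choose $p$, $A$ and a $2p$-likely event $E$ with $\WW(E)\leq\varepsilon_0(p)$. On a fixed time interval, $\PP^\theta_x$ is continuous in $\theta$ in total variation, uniformly in $x$. Thus $E$ remains $p$-likely near $\theta_i$. For large $k$, let $\Psi_k$ be the union of the two resulting events $\Psi(E,A,M_k,2^k)$; for the remaining $k$, take the whole space. The bounds follow from Lemma \ref{le:amp} and
\[
\EE_x[N_{2^k};\Psi_k^c]\leq2^k\PP_x(\Psi_k^c,\sigma\leq2^k)+\|N_\sigma\|_2\,\PP_x(\sigma>2^k)^{1/2}.
\]
The Borel--Cantelli lemma gives the singularity.
\end{proof}

\subsection{Localization of the filter and the threshold}\label{subse:thr}

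We first show that detectability follows from a test on a bounded time interval, provided that the test can be repeated immediately.

\begin{lemma}\label{le:chain}
For each $c_0>0$ there is $H<\infty$, not depending on the sensor, with the following property. If a bounded stopping time $\tau$ of $Y$ and an event $E_0\in\cF^Y_\tau$ satisfy
\[
\PP^\theta_{\mu_K}(E_0,\ X_\tau\in K)\geq c_0,\qquad\WW(E_0)\leq1/H,
\]
then $\theta$ is detectable.
\end{lemma}
\begin{proof}
Let $\tau\leq T_0$. Given a time $t_1$, define $t_{i+1}:=t_i+\tau(Y^{(t_i)})+1$. We say that a run of length $j$ starts at $t_1$ if $Y^{(t_i)}\in E_0$ for $i=1,\dots,j$. Under $\WW$, this has probability at most $H^{-j}$.

By Lemma \ref{le:signal}(a), $P_s(x,\cdot)\geq c\mu_K$ for $x\in K$ and $s\in[1,2]$. Suppose that $X\in K$ at a stopping time, and that $t_1$ is determined at that time and lies between one and two time units later. By the strong Markov property, a run of length $j$ starts at $t_1$ with conditional probability at least $c_1^j$, where $c_1:=\min(cc_0,1/2)$.

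Take $H:=c_1^{-3/\alpha}$ and $j:=\lfloor\alpha\log A/(2\log(1/c_1))\rfloor$. Let $E_A$ be the event that a run of length $j$ starts at an integer time in $[0,A-j(T_0+1)]$. Then $\WW(E_A)\leq AH^{-j}\leq CA^{-1/2}$.

Now consider the window $[s,s+A]$, with time measured from $s$. At the first visit to $K$, attempt a run from the integer time that lies one to two units later. Allow a time $2+j(T_0+1)$ for the attempt, and repeat at the next visit. On the event in \eqref{eq.PZ}, at least $c'A^\alpha/\log A$ attempts fit in the window, for large $A$. Each succeeds with conditional probability at least $c_1^j\geq A^{-\alpha/2}$. The probability that this many consecutive attempts all fail tends to zero. Hence $E_A$ is $p_0$-likely for large $A$.
\end{proof}

Consider the self-adjoint operator
\[
\cH_\beta:=\cL_x+\cL_{x'}+\beta^2V,\qquad V(x,x'):=h(x)^\top h(x'),
\]
on $L^2(\mu\otimes\mu)$. It governs the second moment of the likelihood in the model with sensor $\beta h$.

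\begin{lemma}\label{le:loc}
Suppose that $\lambda:=\sup\operatorname{spec}\cH_1>0$. If $\alpha\geq1/2$, or if the law of $Y$ is singular to $\WW$, then $\theta$ is detectable.
\end{lemma}
\begin{proof}
Since $V$ is bounded with compact support and $\cH_0\leq0$, the number $\lambda$ is an eigenvalue of $\cH_1$. It has a continuous positive eigenfunction $\varphi$, which is bounded because $\varphi=(\lambda-\cH_0)^{-1}(V\varphi)$.

We work under $\PP:=\PP_{\mu_K}$, with likelihood $L_t$ and filter $\pi_t:=\PP(X_t\in\cdot\,|\,\cF^Y_t)$. Put $\hat h_t:=\pi_t[h]$. Then $\tilde W:=Y-\int\hat h\,dt$ is a Brownian motion, and
\begin{equation}\label{eq.logL}
\log L_t=\int_0^t\hat h_s^\top d\tilde W_s+\frac12\int_0^t|\hat h_s|^2ds.
\end{equation}

\emph{Step 1.} Let $\Phi_t:=(\pi_t\otimes\pi_t)[\varphi]$. It satisfies $c\,\pi_t(K)^2\leq\Phi_t\leq C$. By the Kallianpur--Striebel formula, $L_t^2\Phi_t$ is the average, over two independent signals $X$ and $X'$, of
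\[
\varphi(X_t,X'_t)\,e^{\int_0^tV(X_s,X'_s)ds}\ \mathcal E\Big(\int_0^\cdot(h(X_s)+h(X'_s))^\top dY_s\Big)_t,
\]
where $\mathcal E$ is the stochastic exponential. The eigenvalue equation gives
\[
d(L_t^2\Phi_t)=L_t^2\Phi_t\,(\lambda\,dt+a_t^\top dY_t),\qquad|a_t|\leq2\|h\|_\infty.
\]
By It\^o's formula, the drift of $\Phi$ under $\PP$ is $(\lambda-a_t^\top\hat h_t+|\hat h_t|^2)\Phi_t$.

Fix $t_0$, and put $\delta:=\lambda/(4\|h\|_\infty)$ and $\tau:=\inf\{t\geq t_0:|\hat h_t|\geq\delta\}$. On $[t_0,\tau)$ the drift is at least $\lambda\Phi_t/2$. As $\Phi$ is bounded,
\begin{equation}\label{eq.CH}
\EE\int_{t_0}^\tau\pi_t(K)^2\,dt\leq C.
\end{equation}

\emph{Step 2.} We show that $\tau<\infty$ a.s. If the law of $Y$ is singular to $\WW$, then $L_t\to\infty$ a.s. By \eqref{eq.logL}, $\int_0^\infty|\hat h_t|^2dt=\infty$ a.s. Since $|\hat h_t|\leq\|h\|_\infty\pi_t(K)$, the claim follows from \eqref{eq.CH}.

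Now let $\alpha\geq1/2$. For $\Omega_0\in\bigcup_s\cF^{X,Y}_s$, Lemma \ref{le:signal}(a) and Fatou's lemma give
\[
\liminf_{T\to\infty}T^{-\alpha}\,\EE[O_{2T}-O_T;\Omega_0]\geq c\,\PP(\Omega_0).
\]
By the $L^2$ bound in \eqref{eq.mom}, this extends to all events, and in particular to $\{\tau=\infty\}$. The Cauchy--Schwarz inequality yields
\[
\EE\int_T^{2T}\pi_t(K)^2\bone_{\{\tau>t\}}\,dt\geq\frac1T\Big(\int_T^{2T}\PP(X_t\in K,\tau>t)\,dt\Big)^2\geq c\,T^{2\alpha-1}\,\PP(\tau=\infty)^2
\]
for large $T$. Summing over dyadic $T$ and using \eqref{eq.CH}, we obtain $\PP(\tau=\infty)=0$.

\emph{Step 3.} We have shown that $|\hat h_t|\geq\delta$ at arbitrarily late times. Choose $s_0>0$ with $\|P_sh-h\|_\infty\leq\delta/2$ for $s\leq s_0$. At a stopping time $\tau$ with $|\hat h_\tau|\geq\delta$, Jensen's inequality gives
\[
\EE\Big[\int_\tau^{\tau+s_0}|\hat h_t|^2dt\,\Big|\,\cF^Y_\tau\Big]\geq s_0\delta^2/4.
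\]
By the conditional Borel--Cantelli lemma, $\int_0^\infty|\hat h_t|^2dt=\infty$, so $L_t\to\infty$ a.s. in both cases. Thus $\tau_H:=\inf\{t:L_t\geq H,\ |\hat h_t|\geq\delta\}$ is finite a.s. for every $H$.

Choose $T_0$ such that $E_0:=\{\tau_H\leq T_0\}$ has probability at least $1/2$. Then $\WW(E_0)\leq1/H$, and
\[
\PP(E_0,\ X_{\tau_H}\in K)=\EE[\pi_{\tau_H}(K);E_0]\geq\delta/(2\|h\|_\infty).
\]
The last bound does not depend on $H$, so Lemma \ref{le:chain} applies to $\tau_H\wedge T_0$.
\end{proof}

\begin{proposition}\label{prop:super}
Theorem \ref{thm:threshold} holds, and every supercritical $\theta$ is detectable.
\end{proposition}
\begin{proof}
We apply the preceding results to the sensors $\beta h$. For $\gamma\in[0,1]$ and an independent Brownian motion $W'$, the map $Y\mapsto\gamma Y+\sqrt{1-\gamma^2}\,W'$ preserves $\WW$ and changes $\beta$ into $\gamma\beta$. Together with Lemma \ref{le:01}, this shows that a threshold $\beta_c\in[0,\infty]$ exists.

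To see that it is finite, choose a unit vector $e$ and $a,c_0>0$ such that
\[
\PP_{\mu_K}\Big(\int_0^1e^\top h(X_t)\,dt\geq a,\ X_1\in K\Big)\geq2c_0.
\]
For large $\beta$, Lemma \ref{le:chain} applies with $\tau=1$ and $E_0=\{e^\top Y_1\geq\beta a\}$. Corollary \ref{cor:tests} then gives singularity.

Let $\alpha\geq1/2$. The $\mu\otimes\mu$-volume of a centered ball of large radius $r$ is at most $Cr^2$. Logarithmic cutoffs therefore give compactly supported functions $\chi_k$, equal to $1$ on $K^2$, whose Dirichlet energies tend to zero. Choose a smooth $g$ supported in $K^2$ with $(\mu\otimes\mu)[Vg]>0$. As $k\to\infty$, the quadratic form of $\cH_\beta$ at $\chi_k+\varepsilon g$ tends to
\[
\beta^2|\mu[h]|^2+2\varepsilon\beta^2(\mu\otimes\mu)[Vg]+O(\varepsilon^2).
\]
For $\beta>0$, this is positive when $\varepsilon>0$ is small. By Lemma \ref{le:loc}, every $\beta>0$ gives a detectable model. In particular, $\beta_c=0$.

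Let $\alpha<1/2$. The Green potential $\int_0^\infty P_t\bone_K(x)P_t\bone_K(x')\,dt$ is bounded, so the Schur test gives $\cH_0\leq-c\bone_{K^2}$. Hence $\cH_{\beta'}\leq0$ for small $\beta'>0$.

We claim that $\cH_{\beta'}\leq0$ implies $\beta'\leq\beta_c$. For $\beta<\beta'$, we have
\[
\cH_\beta\leq(1-\beta^2/\beta'^2)\,\cH_0\leq-c'\bone_{K^2}.
\]
The variational formula for the resolvent then gives $\int_0^\infty\langle\bone_{K^2},e^{s\cH_\beta}\bone_{K^2}\rangle\,ds\leq1/c'$. For the initial law $\mu_K$, the Feynman--Kac formula yields
\[
\EE^\WW L_t^2=\EE\,e^{\beta^2\int_0^tV(X_s,X'_s)ds}=1+\beta^2\int_0^t\langle\bone_{K^2},e^{s\cH_\beta}V\rangle\,ds\leq C,
\]
where $X,X'$ are independent signals. So the law of $Y$ is absolutely continuous with respect to $\WW$, which proves the claim.

Consequently, $\beta_c>0$. For $\beta>\beta_c$, the law of $Y$ is singular to $\WW$ and $\sup\operatorname{spec}\cH_\beta>0$. Lemma \ref{le:loc} gives detectability.
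\end{proof}

\subsection{Discarding the uninformative data}\label{subse:weights}

Fix $U$ and $(\Psi_k)$ as in Corollary \ref{cor:tests}, and a test functional $f$ with window $l\geq1$. Write
\[
f=f^\circ+D,\qquad f^\circ:=f(W).
\]
Then $D$ vanishes unless $X$ visits $K$ in $[0,l]$, and $Q(D)=Q(f)$. For an integer $k_0\geq1$, put $\varepsilon:=2^{-k_0\alpha/16}$, $k_T:=\lfloor\log_2\sqrt T\rfloor$, $T':=T-2\sqrt T$, and
\[
w:=\prod_{k=k_0}^{k_T}\bone_{\{Y^{(l)}\in\Psi_k\}},\qquad F_T(f):=\int_0^{T'}w_tf_t\,dt.
\]
Thus a window of data is kept only if the signal is detected after it at all scales. For large $T$, the statistic $F_T(f)$ is $\cF^Y_T$-measurable. We also write $\cR(G):=\int_0^{T'}G_t\,dt-Q(G)O_{T'}$.

\begin{lemma}\label{le:weights}
Uniformly over $\theta\in U$, initial laws and large $T$, with $C$ independent of $k_0$, we have
\begin{gather}
\EE_x[1-w;\ X\text{ visits }K\text{ in }[0,l]]\leq C\varepsilon\varrho(x),\label{eq.w1}\\
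\|\cR(D)\|_2\leq C\sqrt n,\qquad\|\cR((1-w)D)\|_2\leq C\varepsilon\sqrt n,\label{eq.w2}\\
\Big\|\int_0^{T'}w_tf^\circ_t\,dt\Big\|_2\leq C_{k_0}\sqrt n.\label{eq.w3}
\end{gather}
Consequently, as $T\to\infty$ and with the same uniformity,
\begin{equation}\label{eq.w4}
\|F_T(f)/n-Q^\theta(f)\,\zeta_T\|_2\leq C\varepsilon+o(1).
\end{equation}
In addition, $F_T(f)\to0$ in $L^2(\WW)$.
\end{lemma}
\begin{proof}
The bound \eqref{eq.w1} follows from the Markov property at time $l$, Corollary \ref{cor:tests} and \eqref{eq.visit}. The first bound in \eqref{eq.w2} follows from Lemma \ref{le:var}.

Write $(1-w)D=\sum_{k=k_0}^{k_T}G^k$, where $G^k$ is $D$ times the indicator that $k$ is the first index with $Y^{(l)}\notin\Psi_k$. The functional $G^k$ has window $A=2^k+l$. The integral $\int_0^A|G^k_s|\,ds$ is at most $C(1+N_{2^k})$, with $N_{2^k}$ computed from time $l$. By Corollary \ref{cor:tests} and \eqref{eq.visit}, Lemma \ref{le:var} applies with $a=C2^{-3k\alpha/4}$ and $a'=C2^{-k\alpha/8}$. Thus $\|\cR(G^k)\|_2\leq C2^{-k\alpha/16}\sqrt n$, and summation gives the second bound in \eqref{eq.w2}.

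For $s>t+l$, the centered variable $f^\circ_t$ is independent of $w_tw_sf^\circ_s$. The square of the norm in \eqref{eq.w3} is therefore at most $C\int_0^{T'}\EE w_t\,dt$. On the event that $X$ avoids $K$ during $[t+l,t+l+2^k]$, where $k_0\leq k\leq k_T$, we have $\EE[w_t\,|\,X]\leq\WW(\Psi_k)$. By \eqref{eq.visit} and \eqref{eq.mom}, the probability of the complementary event has integral at most $C2^kn$ over $t\leq T'$. Hence
\[
\int_0^{T'}\EE w_t\,dt\leq C2^{k_0}n+Cn\sum_{k\geq k_0}2^{k+1}e^{-M_k}+CTe^{-M_{k_T}}\leq C_{k_0}n.
\]
Under $\WW$, only the third term is present, and it tends to zero.

Finally, $F_T(f)=\int_0^{T'}w_tf^\circ_t\,dt+\cR(wD)+Q(wD)O_{T'}$. Here $|Q(wD)-Q(f)|\leq C\varepsilon$ by \eqref{eq.w1}, and $\|O_T-O_{T'}\|_2\leq C\sqrt n$ by \eqref{eq.mom}. This gives \eqref{eq.w4}.
\end{proof}

Taking $f$ with $Q^\theta(f)=1$ in \eqref{eq.w4} and letting $k_0\to\infty$, we obtain Proposition \ref{prop:occ}.

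\subsection{Proof of Theorem \ref{thm:cons}}\label{subse:cons}

By Proposition \ref{prop:super}, $\theta$ is detectable. Fix $\theta'\in\Theta\setminus\overline\Theta(\theta)$. We claim that there are $p$, $A$, an event $E\in\cF^Y_A$ that is $p$-likely under $\theta$, and a ball $U'$ centered at $\theta'$, such that
\begin{equation}\label{eq.sep}
\sup_{\theta''\in U'}\sup_x\PP^{\theta''}_x(Y^{(A)}\in E)\leq\varepsilon_0(p).
\end{equation}

Suppose first that $\theta'$ is detectable, and use Corollary \ref{cor:tests} for the pair $\theta,\theta'$. Since $Q^\theta$ and $Q^{\theta'}$ are linearly independent, there is $f$ with $Q^\theta(f)=1$ and $Q^{\theta''}(f)<0$ for $\theta''$ near $\theta'$. Take $p:=p_0$ and $E:=\{F_A(f)\geq2\kappa A^\alpha\}$. If $k_0$ and then $A$ are large, the claim follows from \eqref{eq.PZ}, \eqref{eq.w4} and Chebyshev's inequality.

Suppose next that $\theta'$ is not detectable. Let $p$, $A_j$, $E_j$ come from the detectability of $\theta$. For every $R$, we have $\PP^{\theta'}_{\nu_{A_j,R}}(E_j)\to0$, since otherwise \eqref{eq.comp1} would make $\theta'$ detectable. By \eqref{eq.comp2}, $\sup_x\PP^{\theta'}_x(Y^{(A_j)}\in E_j)\to0$. Fixing a large $j$ and using continuity in total variation, we obtain \eqref{eq.sep}.

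Now put $\Psi'_k:=\Psi(E,A,M_k,2^k)$. By Lemma \ref{le:amp}(i), these events occur for all large $k$, $\PP^\theta_\nu$-a.s. The process $\sup_{\theta''\in U'}L_T^{\theta''}/L^\theta_T$ is a submartingale. Doob's inequality and Lemmas \ref{le:sob} and \ref{le:amp}(ii) give, for large $k$,
\[
\PP^\theta_\nu\Big(\Psi'_k,\ \sup_{2^k\leq T\leq2^{k+1}}\sup_{\theta''\in U'}L_T^{\theta''}/L_T^\theta\geq1\Big)\leq C2^{k(d+1)}e^{-M_k/2}.
\]
These bounds are summable, so a.s. $\hat\theta_T\notin U'$ for all large $T$. For each $\delta>0$, finitely many such balls cover the compact set $\{\theta'\in\Theta:\operatorname{dist}(\theta',\overline\Theta(\theta))\geq\delta\}$. This proves the theorem.\qed

\section{Proof of asymptotic mixed normality}\label{se:lamn}

Fix a supercritical $\theta$. In the first two subsections, we allow initial laws $\nu_T$ that do not depend on the parameter and are such that $X_0/\sqrt T$ converges in law. The likelihood, $Z_T$ and $\Delta_T$ are then computed with $\nu_T$. We put $\zeta:=\bar O_1$, $\hat\zeta_T:=\EE[\zeta_T\,|\,\cF^Y_T]$, and
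\[
S^Y:=\EE[S_T\,|\,\cF^Y_T],\qquad S^A:=\EE[S_T\,|\,\mathcal G^A],\qquad\mathcal G^A:=\cF^Y_T\vee\sigma(X_{jA\wedge T},\ j\geq0).
\]

\subsection{Two samples from the posterior}

Given $Y_{[0,T]}$, let $X'$ be a conditionally independent copy of $X_{[0,T]}$, and let $O'$ be its occupation time.

\begin{lemma}\label{le:meet}
Let $\varepsilon>0$. With probability tending to one, $X$ and $X'$ meet in every subinterval of $[1,T]$ on which $O$ or $O'$ increases by at least $\varepsilon n$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to consider $O$. Since $\bar O$ is continuous, a fine partition of $[0,T]$ reduces the claim, with a smaller $\varepsilon$, to one interval $[s_1T,s_2T]$ with fixed $0<s_1<s_2\leq1$.

Pass to a subsequence along which the rescaled quadruple $(X,O,X',O')$ converges in law to $(\bar X,\bar O,\bar X',\bar O')$. Proposition \ref{prop:occ}, applied at the times $sT$, gives $\bar O=\bar O'$. The zero set of $\bar X$ is the support of $d\bar O$. Hence $\bar X$ and $\bar X'$ have the same excursion intervals. On the event $\{\bar O_{s_2}-\bar O_{s_1}\geq\varepsilon\}$, infinitely many of these lie in $[s_1,s_2]$.

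Consider the $k$ longest excursions of $X$ outside $K$ that lie in $[s_1T,s_2T]$. Denote their durations by $a_j$ and their midpoints by $t_j$, and put
\[
V_j:=X_{t_j}/\sqrt{a_j},\qquad V'_j:=X'_{t_j}/\sqrt{a_j}.
\]
On the above event, the rescaled intervals converge to the $k$ longest excursion intervals of $\bar X$ in $[s_1,s_2]$. Indeed, convergence of the paths keeps $X$ outside $K$ on compact subsets of the latter intervals. Convergence of $O$ forces visits to $K$ near every zero of $\bar X$.

By excursion theory and self-similarity, each of $(V_j)_{j\leq k}$ and $(V'_j)_{j\leq k}$ therefore converges to a sequence that is i.i.d. given the zero set. Their common law gives a mass $\gamma>0$ to $(-\infty,0)$. Choose $R\geq1$ so that it gives a mass less than $\gamma/4$ to $(-\infty,-R]$. Call $j$ good if $a_j\geq1$, $V_j<0$ and $V'_j>-R$. By the law of large numbers, the probability that $O_{s_2T}-O_{s_1T}\geq\varepsilon n$ and fewer than $\gamma k/2$ indices are good vanishes as $T\to\infty$ and then $k\to\infty$.

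The set of good indices is determined by $X'$ and the clipped path of $X$. Since $h$ vanishes outside $K$, the pair $(Y,X')$ is conditionally independent of $X$ given the clipped path. By Lemma \ref{le:signal}(f), if there are at least $\gamma k/2$ good indices, then one of them has $V_j<-R$, except with conditional probability $(1-c_R)^{\gamma k/2}$. For this index, $X_{t_j}<X'_{t_j}$. The same argument with positive excursions gives a time at which $X>X'$. By continuity, the paths meet.
\end{proof}

\begin{lemma}\label{le:pin}
For each fixed integer $k\geq1$, we have $\|S^{T/k}-S^Y\|_2=o(\sqrt n)$.
\end{lemma}
\begin{proof}
Let $\mathcal M:=\{t\in[1,T]:X_t=X'_t\}$. Define $(\tilde X,\tilde X')$ by interchanging $X$ and $X'$ on each component of $[0,T]\setminus\mathcal M$ that contains one of the times $jT/k$, $j=0,\dots,k$. We claim that $(\tilde X,\tilde X',Y)$ has the same law as $(X,X',Y)$.

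First consider two independent signals. By the strong Markov property, their joint law is preserved by interchanging them after the first point of $\mathcal M$ that follows a fixed time. It is also preserved by interchanging them before the last point of $\mathcal M$ that precedes a fixed time. This uses the strong Markov property of the time-reversed pair, which has continuous positive transition densities on $[1,T]$. The interchange on one component is the composition of these two maps with the global interchange. All these maps preserve $\mathcal M$, so we may apply them successively, skipping any component that has already been treated.

The law of $(X,X',Y)$ has the density
\[
L_T^{-1}\exp\Big(\int_0^T(h(X_t)+h(X'_t))^\top dY_t-\frac12\int_0^T\big(|h(X_t)|^2+|h(X'_t)|^2\big)\,dt\Big)
\]
with respect to the law of two independent signals and an independent Brownian motion. This density is unchanged by the interchange, which proves the claim.

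View $S$ as a function of the paths,
\[
S_t(X)=\int_0^t\dot b(X_s)\,(dX_s-b(X_s)\,ds)+\int_0^t\dot h(X_s)^\top(dY_s-h(X_s)\,ds),
\]
defining the integrals as uniform limits of Riemann sums along a subsequence. Then $S_T(\tilde X)-S_T(X)$ is the sum of the increments of $S(X')-S(X)$ over at most $k+1$ components. By Lemma \ref{le:meet}, both $O$ and $O'$ increase by $o_P(n)$ on each component.

Each coordinate of $S$ is a Brownian motion run with a clock whose increments are bounded by those of $CO$, and $O_T/n$ is tight. Uniform continuity of Brownian paths gives $S_T(\tilde X)-S_T(X)=o_P(\sqrt n)$. This also holds in $L^2$, since $\|S_T\|_4\leq C\sqrt n$.

Write $S^{T/k}-S^Y=G(X,Y)$, where $G$ depends on $X$ only at the times $jT/k$. Then $G(\tilde X,Y)=G(X',Y)$. Moreover, $\EE[S_T(X)^\top G(X',Y)]=0$, by conditional independence and $\EE[G\,|\,\cF^Y_T]=0$. Therefore
\[
\|G\|_2^2=\EE[S_T(X)^\top G(X,Y)]=\EE\big[(S_T(\tilde X)-S_T(X))^\top G(X',Y)\big]\leq o(\sqrt n)\,\|G\|_2.\qedhere
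\]
\end{proof}

\subsection{Expansion of the likelihood ratio}

\begin{proposition}\label{prop:lamn}
There is a positive semidefinite matrix $J$, not depending on $(\nu_T)$, such that for every $u_T\to u$,
\[
\log Z_T(u_T)=u^\top\Delta_T-\tfrac12\hat\zeta_T\,u^\top Ju+o_P(1).
\]
Moreover, $(\Delta_T,\hat\zeta_T)\Rightarrow((\zeta J)^{1/2}\sN,\zeta)$, with $\sN$ independent of $\zeta$.
\end{proposition}
\begin{proof}
For $A>0$, put
\[
s_j:=\EE\big[S_{(j+1)A}-S_{jA}\,\big|\,X_{jA},\,X_{(j+1)A},\,Y^{(jA)}_{[0,A]}\big],\qquad i_A(x):=\EE_xs_0s_0^\top.
\]
The $s_j$ are martingale differences. By the Markov property, $S^A$ is their sum, with the last block shortened if necessary. Conditional Jensen's inequality gives $i_{A+A'}\leq i_A+P_Ai_{A'}$ and $\tr i_A(x)\leq C\EE_xO_A$. Since $\mu$ is invariant, $\mu[i_A]$ is subadditive in $A$, and its trace is at most $CA$. Hence $J_A:=\mu[i_A]/A$ converges to a matrix $J$ as $A\to\infty$.

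\emph{Step 1: fixed $A$.} A shortened last block is negligible in this step. Put
\[
\Gamma_j:=s_js_j^\top-J_A\,(O_{(j+1)A}-O_{jA}).
\]
By \eqref{eq.visit}, $\EE_x[|\Gamma_0|+|\Gamma_0|^2]\leq C\varrho(x)$, and $\int\EE_x\Gamma_0\,\mu(dx)=0$. Expanding the square and using Lemma \ref{le:signal}(d), we obtain $\EE|\sum_{j<T/A}\Gamma_j|^2\leq Cn\,T^{\alpha-\eta}$. Thus
\begin{equation}\label{eq.LLN}
n^{-1}\sum_js_js_j^\top-\zeta_TJ_A\to0\ \text{ in }L^2,\qquad n^{-1}\EE|S^A|^2\to\EE\zeta\cdot\tr J_A.
\end{equation}

Let $\cZ$ be the likelihood ratio of $\theta+u_T/\sqrt n$ to $\theta$ for $(X,Y)_{[0,T]}$. Then $Z^A:=\EE[\cZ\,|\,\mathcal G^A]=\prod_jr_j$, where $r_j$ is the conditional expectation of the Girsanov factor of block $j$, given the same data as in $s_j$. Expanding this factor and using \eqref{eq.visit} and Jensen's inequality, we obtain
\begin{gather*}
r_j-1=u_T^\top s_j/\sqrt n+e_j,\qquad\EE[e_j\,|\,\cF_{jA}]=0,\\
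\EE[e_j^2+(r_j-1)^4\,|\,\cF_{jA}]\leq Cn^{-2}\varrho(X_{jA}).
\end{gather*}
As $\sum_j\EE\varrho(X_{jA})\leq Cn$, the quantities $\sum e_j$, $\sum e_j^2$ and $\max|r_j-1|$ tend to zero in probability. Taylor's formula and \eqref{eq.LLN} yield
\begin{equation}\label{eq.ZA}
\log Z^A=u^\top S^A/\sqrt n-\tfrac12\zeta_T\,u^\top J_Au+o_P(1).
\end{equation}

\emph{Step 2: $A=T/k$.} By reversibility and Lemma \ref{le:signal}(a),
\[
\int_{|y|>R\sqrt A}\tr i_A\,d\mu\leq C\int_0^A\PP_{\mu_K}(|X_t|>R\sqrt A)\,dt\leq\delta_RA.
\]
Let $q_t$ be the density of $X_t$ with respect to $\mu$. Fix $\gamma\in(0,1)$ and $R$, and let $k$ be large. If $jA\geq\gamma T$, $t\in[jA,(j+1)A]$ and $|y|\leq R\sqrt A$, then Lemma \ref{le:signal}(b) gives
\[
|q_{jA}(y)-\PP(X_t\in K)|\leq C_{R,\gamma}\,k^{-\eta}\,T^{\alpha-1}.
\]
Since $\EE|S^A|^2=\sum_{j<k}\mu[q_{jA}\tr i_A]$, we obtain
\[
n^{-1}\EE|S^{T/k}|^2\geq\EE\zeta_T\cdot\tr J_{T/k}-C\delta_R-C(\gamma+1/k)^\alpha-C_{R,\gamma}k^{-\eta}.
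\]
Let $T\to\infty$ and apply Lemma \ref{le:pin}. Then let $k\to\infty$, and finally $R\to\infty$ and $\gamma\to0$. This gives $\liminf n^{-1}\EE|S^Y|^2\geq\EE\zeta\cdot\tr J$. For every fixed $A$, the Pythagorean theorem and \eqref{eq.LLN} now imply
\begin{equation}\label{eq.close}
\limsup_{T\to\infty}n^{-1}\EE|S^A-S^Y|^2\leq\EE\zeta\cdot\tr(J_A-J).
\end{equation}

\emph{Step 3: the expansion.} Put $\tilde Z:=\exp(u^\top\Delta_T-\frac12\hat\zeta_Tu^\top Ju)$. This variable is $\cF^Y_T$-measurable, and its logarithm is tight. By \eqref{eq.ZA}, \eqref{eq.close} and Proposition \ref{prop:occ}, $Z^A-\tilde Z\to0$ in probability as $T\to\infty$ and then $A\to\infty$.

By \eqref{eq.mom} under the alternative, $\EE[\cZ\log\cZ]\leq C$. Hence all conditional expectations of $\cZ$ form a uniformly integrable family. Since $Z_T(u_T)=\EE[Z^A\,|\,\cF^Y_T]$, we have for every $H>0$
\[
\EE|Z_T(u_T)-\tilde Z\wedge H|\leq\EE(Z^A-H)^++\EE|Z^A\wedge H-\tilde Z\wedge H|.
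\]
Letting $T$, $A$ and $H$ tend to infinity, in this order, proves the expansion.

\emph{Step 4: the limit law.} Let $(\Delta,\zeta)$ be a subsequential limit of $(\Delta_T,\zeta_T)$. By Lemma \ref{le:signal}(e), $\zeta_T$ has the same limit law under $\theta+u/\sqrt n$ as under $\theta$. By the uniform integrability of $\cZ$, so does $\hat\zeta_T$. For bounded continuous $g$, it follows that
\[
\EE\big[e^{u^\top\Delta-\zeta u^\top Ju/2}g(\zeta)\big]=\lim\EE[Z_T(u)\,g(\hat\zeta_T)]=\EE g(\zeta).
\]
As $u$ is arbitrary, the law of $\Delta$ given $\zeta$ is centered normal with covariance $\zeta J$.
\end{proof}

For $\nu_T=\nu$, put $I:=\EE\zeta\cdot J$ and $\xi_T:=\hat\zeta_T/\EE\zeta$. The fourth moments of $\Delta_T$ are bounded, so $\EE\Delta_T\Delta_T^\top\to I$. The gradient bound in Lemma \ref{le:sob} makes the expansion uniform on compact sets. This proves Theorem \ref{thm:lamn}(i).

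\subsection{Positivity of the information}

Suppose that $\partial_vQ^\theta$ is not a multiple of $Q^\theta$. Choose test functionals $f$, $f^*$ with a common window $l$, such that
\[
Q^\theta(f)=0,\qquad\partial_vQ^\theta(f)=1,\qquad Q^\theta(f^*)=1.
\]
We use the notation of Subsection \ref{subse:weights}, with $f^*=f^{*\circ}+D^*$, and put $S:=v^\top S_T$. We shall find a statistic whose norm is of order $\sqrt n$ and whose covariance with $S$ is of order $n$.

For large $k_0$, \eqref{eq.w1} provides a number $a$, with $|a|\leq C\varepsilon$, such that $Q(w(D+aD^*))=0$. Put $F:=F_T(f)+aF_T(f^*)$. Then
\[
F=\int_0^{T'}w_t(f^\circ_t+af^{*\circ}_t)\,dt+\cR(w(D+aD^*)),
\]
so $\|F\|_2\leq C_{k_0}\sqrt n$ by \eqref{eq.w2} and \eqref{eq.w3}. Since $\cR(D)=\int_0^{T'}D_t\,dt$, the bounds \eqref{eq.w2} also give
\begin{equation}\label{eq.F}
F=\int_0^{T'}f_t\,dt+\int_0^{T'}\big(aw_tf^{*\circ}_t-(1-w_t)f^\circ_t\big)\,dt+F',\qquad\|F'\|_2\leq C\varepsilon\sqrt n.
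\end{equation}

We multiply the three terms by $S$ and take expectations. The last one contributes $O(\varepsilon n)$. In the middle one, condition on $X$ and on the increments of $W$ outside $[t,t+l]$. This fixes $w_t$ and all of $S$ except $\int_t^{t+l}\partial_vh(X_s)^\top dW_s$, while $f^\circ_t$ and $f^{*\circ}_t$ remain centered. The contribution of the middle term is therefore bounded by
\[
C\int_0^{T'}\EE\big[|a|+1-w_t;\ X\text{ visits }K\text{ in }[t,t+l]\big]\,dt\leq C\varepsilon n.
\]

The first term contributes $\partial_v\EE^\theta_\nu\int_0^{T'}f_t\,dt$. For $\theta'$ near $\theta$, put $g^{\theta'}(x):=\EE^{\theta'}_xf-Q^{\theta'}(f)\bone_K(x)$. Let $\omega^{\theta'}$ be the solution \eqref{eq.poisson} of $\cL^{\theta'}\omega=-g^{\theta'}$. Since $g^{\theta'}$ and its $\theta'$-derivatives are bounded by $C\varrho$, that formula shows that $\omega^{\theta'}$ and its $\theta'$-derivatives are bounded. By Dynkin's formula,
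\[
\EE^{\theta'}_\nu\int_0^{T'}f_t\,dt=Q^{\theta'}(f)\,\EE^{\theta'}_\nu O_{T'}+\EE^{\theta'}_\nu\big[\omega^{\theta'}(X_0)-\omega^{\theta'}(X_{T'})\big].
\]
Since $Q^\theta(f)=0$, the derivative of this expression at $\theta$ in the direction $v$ is $\EE O_{T'}+O(\sqrt n)$.

Now fix $k_0$ so large that $\EE[SF]\geq cn$ for all large $T$. As $F$ is $\cF^Y_T$-measurable,
\[
cn\leq\EE[v^\top S^Y\,F]\leq C_{k_0}\,n\,\|v^\top\Delta_T\|_2.
\]
Hence $v^\top Iv>0$, which proves Theorem \ref{thm:lamn}(ii).

\subsection{Limit law of the MLE}

It remains to show that $\sqrt n(\hat\theta_T-\theta)$ is tight. Once this is known, part (iii) follows by maximizing the locally uniform quadratic expansion in part (i), because $\xi>0$ a.s. and $I$ is invertible.

\emph{Step 1: tests against nearby alternatives.} Let $\varepsilon_0:=\varepsilon_0(p_0)$. Choose $R$ with $\delta_R\leq\min(p_0,\varepsilon_0/4)$ in \eqref{eq.comp1}--\eqref{eq.comp2}. Let $\Delta_A$ be the normalized score at $\theta$ for the horizon $A$ and the initial law $\nu_{A,R}$. With $Q^\theta(f^*)=1$, put
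\[
E'_A:=\{F_A(f^*)\geq2\kappa A^\alpha\},\qquad E_A:=E'_A\cap\{|\Delta_A|\leq z_0\}.
\]
By Lemma \ref{le:weights} and \eqref{eq.PZ}, we can choose $k_0$ such that, for large $A$ and for $\theta'$ near $\theta$, the event $E'_A$ is $3p_0$-likely under $\theta$ and
\[
\WW(E'_A)\leq\varepsilon_0/4,\qquad C_R\,\PP^{\theta'}_{\nu_{A,R}}(E'_A,\ \zeta_A<\kappa)\leq\varepsilon_0/4.
\]
Next, choose $z_0$ with $C_R\PP^\theta_{\nu_{A,R}}(|\Delta_A|>z_0)\leq p_0$ for all $A\geq1$. By \eqref{eq.comp1}, $E_A$ is $p_0$-likely under $\theta$.

Let $u_A\to u$. By Proposition \ref{prop:lamn} and Le Cam's third lemma, under $\theta+u_AA^{-\alpha/2}$ and the initial law $\nu_{A,R}$ we have
\[
(\Delta_A,\zeta_A)\Rightarrow\big(\zeta Ju+(\zeta J)^{1/2}\sN,\ \zeta\big).
\]
Since $J$ is invertible, there is $u_0$ such that, for $|u|\geq u_0$, the limit law gives a mass less than $\varepsilon_0/(4C_R)$ to the closed set $\{|\Delta|\leq z_0,\ \zeta\geq\kappa\}$. Compactness and \eqref{eq.comp2} then show that, for all large $A$,
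\[
\sup_x\PP^{\theta'}_x(Y^{(A)}\in E_A)\leq\varepsilon_0\qquad\text{whenever }u_0\leq A^{\alpha/2}|\theta'-\theta|\leq2u_0.
\]

\emph{Step 2: summation over shells.} Let $r_0>0$ be small and $\max(u_0,1)/\sqrt n\leq r\leq r_0$. Apply Lemma \ref{le:amp} to $E_A$, with $A:=(u_0/r)^{2/\alpha}$ and $M:=\lceil r\sqrt n\rceil$. Combining it with Lemma \ref{le:sob}, we obtain
\begin{align*}
\PP^\theta_\nu\Big(\sup_{r\leq|\theta'-\theta|\leq2r}L_T^{\theta'}\geq L_T^\theta\Big)
&\leq Ce^{-cM}+CM(A/T)^\alpha+C(r\sqrt n)^{d+1}e^{-M/2}\\
&\leq C/(r\sqrt n).
\end{align*}
Sum this over $r=2^jH/\sqrt n\leq r_0$, $j\geq0$, and use Theorem \ref{thm:cons} for $|\hat\theta_T-\theta|\geq r_0$. For large $H$, we obtain
\[
\limsup_{T\to\infty}\PP^\theta_\nu\big(\sqrt n\,|\hat\theta_T-\theta|\geq H\big)\leq C/H.
\]
This is the required tightness, and the proof of Theorem \ref{thm:lamn} is complete.\qed

\section{Appendix}

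\subsection{Proof of Lemma \ref{le:signal}}\label{subse:signal}

We use the following theorem; see \cite{SC,Sturm}. Suppose that a weighted line or half-line satisfies volume doubling and the scale-invariant Poincar\'e inequality. Then its heat kernel is bounded above and below by expressions of the form $C\,\mu(B(y,\sqrt t))^{-1}e^{-c(x-y)^2/t}$. Moreover, solutions of the heat equation satisfy the scale-invariant interior H\"older estimate. The constants depend only on those in the two hypotheses.

Since $|1-2\alpha|<1$, the function $\psi$ is a Muckenhoupt $A_2$ weight, so both hypotheses hold \cite{FKS}. For $t\geq1$, the volume $\mu(B(y,\sqrt t))$ is comparable to $\sqrt t(\sqrt t+|y|)^{1-2\alpha}$. This gives (a) and (b).

For (c), let $\mathsf s(x):=\int_0^x1/\psi$ be the scale function, and take $0<x<\sqrt t$. The probability of reaching $\sqrt t$ before $0$ is $\mathsf s(x)/\mathsf s(\sqrt t)\leq C\mathsf s(x)t^{-\alpha}$. The mean exit time from $(0,\sqrt t)$ is at most $2\mathsf s(x)\mu([0,\sqrt t])\leq C\mathsf s(x)t^{1-\alpha}$. Markov's inequality gives the first bound; negative $x$ is treated likewise, and $|x|\geq\sqrt t$ is trivial. The second probability in (c) is at most $\EE_xO_{3t}/\inf_{z\in K}\EE_zO_{2t}$, which is small by (a) and \eqref{eq.visit}.

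The first bound in (d) follows from (a), (b) and the identity
\[
P_tg(x)=\int\big(p_t(x,y)-p_t(x,0)\big)\,g(y)\,\mu(dy).
\]
For the second, note that the function
\begin{equation}\label{eq.poisson}
\omega(x):=-2\int_0^x\frac{1}{\psi(y)}\int_{-\infty}^yg\,d\mu\;dy=2\int_0^x\frac{1}{\psi(y)}\int_y^\infty g\,d\mu\;dy
\end{equation}
is bounded and solves $\cL\omega=-g$. Hence $\int_0^tP_sg\,ds=\omega-P_t\omega$ for all $t\geq0$.

Part (e) is Stone's limit theorem \cite{Stone}, and we recall the argument. The process $\mathsf s(X_{tT})/n$ can be realized as $\mathsf B(\Lambda_T^{-1}(t))$. Here $\mathsf B$ is a Brownian motion started from $\mathsf s(X_0)/n$, with local times $\ell(u,y)$, and
\[
\Lambda_T(u):=\int\ell\big(u,\mathsf s(\sqrt Tz)/n\big)\,T^{\alpha-1}\mu(\sqrt T\,dz).
\]
By Assumption \ref{ass:tail}, on each half-line the measure in this integral converges vaguely to a positive multiple of $|z|^{1-2\alpha}dz$. Also, $\mathsf s(\sqrt Tz)/n$ converges locally uniformly to a positive multiple of $\operatorname{sgn}(z)|z|^{2\alpha}$. The limits are the same along $\theta_T\to\theta$, because $\psi^{\theta_T}/\psi^\theta\to1$ uniformly.

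Couple the initial points so that they converge a.s. Then $\Lambda_T$ converges locally uniformly to a continuous, strictly increasing, unbounded function $\Lambda$. The rescaled signal therefore converges as well, and
\[
O_{tT}/n=\int_K\ell\big(\Lambda_T^{-1}(t),\mathsf s(x)/n\big)\,\mu(dx)\to\ell(\Lambda^{-1}(t),0).
\]
By scaling, the inverse of this local time is an $\alpha$-stable subordinator when $\bar X_0=0$. This gives the Mittag-Leffler law.

For (f), the conditional independence follows from It\^o's excursion theory. An excursion above $1$ with duration $t$ is a bridge from $1$ to $1$ of the Doob transform of $X$ by $\mathsf s-\mathsf s(1)$; see \cite{SVY}. The transform is reversible with respect to $\hat\mu:=(\mathsf s-\mathsf s(1))^2\mu$ on $[1,\infty)$. The density of $\hat\mu$ is comparable to the increasing doubling weight $(y-1)^2y^{2\alpha-1}$, so the theorem quoted above applies to the transition density $\hat p$ of the transform. The midpoint of the bridge has the law
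\[
\frac{\hat p_{t/2}(1,y)^2}{\hat p_t(1,1)}\,\hat\mu(dy)\geq\frac{c\,e^{-C(y-1)^2/t}}{\hat\mu([1,1+\sqrt t])}\,\hat\mu(dy).
\]
Integration over $R\sqrt t\leq y-1\leq(R+1)\sqrt t$ gives the claim. Excursions below $-1$ are treated in the same way.\qed

\subsection{Proof of Lemma \ref{le:01}}\label{subse:01}

All initial laws equivalent to the Lebesgue measure give mutually equivalent laws of $Y$. Let $\PP^*$ be one of the latter. For any initial law and any $t>0$, the filter at time $t$ is equivalent to the Lebesgue measure. Hence the law of $(Y_{[0,t]},Y^{(t)})$ is equivalent to $\WW|_{[0,t]}\otimes\PP^*$. In particular, its null sets do not depend on the initial law.

Let $\Omega_1$ be a $\WW$-null set carrying the singular part of $\PP^*$. Let $\Omega_2$ be a $\PP^*$-null set carrying the singular part of $\WW$. By the product representation, the sets $\{Y^{(t)}\in\Omega_i\}$ have the same properties. They therefore agree with $\Omega_i$ up to sets that are null for both measures. Thus $\Omega_1$ and $\Omega_2$ are tail events of the increments of $Y$, modulo null sets.

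This tail field is trivial under $\WW$, by Kolmogorov's law. It is also trivial under $\PP^*$. Indeed, the conditional probability of a tail event given $\cF^{X,Y}_t$ is a bounded space-time harmonic function of $(t,X_t)$. The scale-invariant H\"older estimate forces such a function to be constant. So $\PP^*(\Omega_1)$ and $\WW(\Omega_2)$ belong to $\{0,1\}$. The two measures are equivalent if both numbers vanish, and singular otherwise.\qed

\end{document}
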